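\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GA}{\operatorname{GA}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\widetilde}

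\title{Dimension and arithmeticity of solvable Lie foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimension of the leaves of a minimal Lie foliation is bounded from below by arithmetic invariants of its holonomy, when the structural group is $\R^k\ltimes\R^m$ with hyperbolic weights. Below a second threshold, all multipliers of the holonomy are algebraic. Both bounds are attained. For the affine group of the line, if $d$ is the least degree of an algebraic multiplier other than $1$, then the leaves have dimension at least $d$, and at least $2d$ when some multiplier is transcendental. As an application, we find the exact dimensions in which certain holonomy groups and certain structural Lie algebras are realized on closed manifolds. The least such dimension has no bound in terms of the codimension.
\end{abstract}

\maketitle

\tableofcontents

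\section{Introduction}\label{s: intro}

Molino's theory \cite{Molino} reduces Riemannian foliations of closed manifolds to Lie foliations with dense leaves, without changing the dimension of the leaves. \'Alvarez L\'opez and Moreira Galicia \cite{AM} extended this reduction to a large class of equicontinuous foliated spaces. They used it to study the growth of the leaves, following Carri\`ere \cite{Carriere} and Breuillard-Gelander \cite{BG}, and proposed to apply it to classification. Classification is open even for smooth foliations with solvable structural group: it is not understood which transverse structures occur, nor with which leaves. This paper is about the second question. We show that, for a class of solvable groups of exponential growth, the dimension of the leaves is governed by the arithmetic of the holonomy.

\subsection{The realization problem}

Let $G$ be a simply connected Lie group with Lie algebra $\fg$. A {\em Lie $G$-foliation\/} $\FF$ of a closed connected manifold $M$ is the kernel of a smooth $\fg$-valued $1$-form that satisfies the Maurer-Cartan equation and is surjective at every point. By Fedida's theorem \cite{Fedida}, \cite[Chapter~4]{Molino}, there are a subgroup $\Gamma\subset G$ (the {\em holonomy group\/}), a connected regular cover $\wt M\to M$ with group $\Gamma$, and an equivariant fiber bundle $\wt M\to G$ (the {\em developing map\/}) whose fibers are the lifted leaves. The foliation is minimal if and only if $\Gamma$ is dense.

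Haefliger \cite{Haefliger} and Ghys \cite{Ghys} asked which groups $\Gamma$ are obtained in this way. The results closest to ours are the following ones, where $\GA$ is the group of orientation preserving affine maps of $\R$.
\begin{description}
\item[Flows] A minimal Lie foliation of dimension one is linear on a torus (Caron-Carri\`ere \cite{CC}).
\item[Nilpotent groups] If $G$ is nilpotent, every finitely generated dense subgroup is realized by a homogeneous foliation (Haefliger \cite{Haefliger}).
\item[The affine group] Units of totally real number fields give homogeneous $\GA$-foliations \cite{Ghys}. Every $\GA$-foliation of a closed $4$-manifold is pulled back from a homogeneous one (Matsumoto-Tsuchiya \cite{MT}).
\item[Surgery] If $G$ is solvable, every finitely generated subgroup that contains a uniform polycyclic subgroup is realized (Meigniez \cite{Meigniez95,Meigniez97}). Non-polycyclic holonomy already appears on $5$-manifolds; see also \cite{Ndiaye}.
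\end{description}
Thus there is rigidity in the lowest dimensions and much freedom in high dimensions. We locate the transition.

\subsection{Arithmeticity in low dimension}

Let $k\ge1$, let $V$ be a real vector space of dimension $m\ge1$, and let $\rho:\R^k\to\GL(V)$ be a continuous homomorphism. Call $t\in\R^k$ {\em hyperbolic\/} if $\rho(t)$ has no eigenvalue of modulus one, and {\em algebraic\/} if all eigenvalues of $\rho(t)$ are algebraic numbers. If some $t$ is hyperbolic, then the group
\[
G=\R^k\ltimes V\;,\qquad (s,w)(t,v)=(s+t,w+\rho(s)v)\;,
\]
is said to be of {\em hyperbolic type\/}. Examples are $\GA$ and Sol. Given a finitely generated dense subgroup $\Gamma\subset G$, let $A=\Gamma\cap V$, let $A_\Q$ be the $\Q$-span of $A$ in $V$, and let $Q\subset\R^k$ be the projection of $\Gamma$. The eigenvalues of the maps $\rho(q)$, for $q\in Q$, are the {\em multipliers\/} of $\Gamma$.

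\begin{defn}\label{d: core}
A {\em core\/} of $\Gamma$ is a finite dimensional $\Q$-subspace $W\subset A_\Q$ such that $W$ spans $V$ over $\R$, and the stabilizer of $W$ in $Q$ spans $\R^k$ over $\R$. Let $r(\Gamma)$ be the least $\Q$-dimension of a core. Let $d(\Gamma)$ be the least degree over $\Q$ of an eigenvalue of $\rho(q)$, where $q\in Q$ is hyperbolic and algebraic. The minimum of the empty set is $\infty$.
\end{defn}

Our first main result bounds the size of a core by the dimension of the leaves.

\begin{mainthm}\label{mt: core}
Let $G=\R^k\ltimes V$ be of hyperbolic type, and let $\Gamma$ be the holonomy group of a minimal Lie $G$-foliation of a closed manifold, with leaves of dimension $p$. Then
\[
r(\Gamma)\le p+m-1\;.
\]
If equality holds, then a subgroup of finite index in $Q$ preserves a core of dimension $r(\Gamma)$.
\end{mainthm}

A core only concerns a part of the holonomy. The second main result concerns all of it.

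\begin{mainthm}\label{mt: arithmeticity}
With the hypotheses of Theorem~\ref{mt: core}, if
\[
p+m\le r(\Gamma)+d(\Gamma)\;,
\]
then all multipliers of $\Gamma$ lie in a number field.
\end{mainthm}

Note that $p+m=\dim M-k$. In this form, both theorems apply to any minimal Lie foliation whose structural group maps onto $G$, because it induces a minimal $G$-foliation of the same manifold.

\subsection{Exact dimensions}

For $G=\GA$, the multipliers are the dilation ratios, and $r(\Gamma)=d(\Gamma)$ is the least degree of an algebraic ratio other than $1$. Hence
\begin{equation}\label{GA}
p\ge d(\Gamma)\;,\quad\text{and}\quad p\ge2\,d(\Gamma)\ \text{ if some ratio is transcendental}\;.
\end{equation}
The first bound is attained by homogeneous foliations (Example~\ref{ex: homogeneous}). The second one is also optimal.

\begin{mainthm}\label{mt: GA}
Let $u>1$ be an algebraic unit all of whose positive powers have degree $d$. Let $\Gamma\subset\GA$ be a finitely generated dense subgroup whose algebraic ratios are exactly the powers of $u$. Then $\Gamma$ is the holonomy group of a $p$-dimensional Lie foliation of a closed manifold if and only if $p\ge2d$.
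\end{mainthm}

The structural Lie algebra alone can also force large leaves. Let $K$ be a totally real field of degree $d\ge4$ whose Galois closure has group $S_d$. Let $u\ne1$ be a totally positive unit of $K$, with conjugates $u_1,\dots,u_d$. For $3\le m\le d$, let $\fg_{u,m}=\R\ltimes\R^m$ be defined by the diagonal derivation with entries $\log u_1,\dots,\log u_m$.

\begin{mainthm}\label{mt: algebras}
The algebra $\fg_{u,m}$ is the structural Lie algebra of a $p$-dimensional Riemannian foliation of a closed manifold if and only if $p\ge2d+1-m$.
\end{mainthm}

In particular, taking $m=3$, there are four-dimensional structural Lie algebras that require leaves of arbitrarily large dimension.

The proofs study the homology of $\wt M$ as a module over the group algebra of $A$, near the trivial character. The dimension of $M$ bounds the codimension of each component of its support. The transverse flows show that each component is invariant under many elements of $Q$, and then that it is the annihilator of a core. This gives the bound of Theorem~\ref{mt: core}. Next, the connectedness of $\wt M$ prevents these components from meeting only in high codimension, unless $Q$ essentially fixes one of them. A version of this statement for families of components gives Theorem~\ref{mt: arithmeticity}.

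Several ingredients have older models. Invariant prime ideals of abelian group algebras were studied by Bergman \cite{Bergman} and Brookes \cite{Brookes}; Lemma~\ref{l: linear} is a local variant of their theorems, proved in the spirit of Ax \cite{Ax}. Section~\ref{s: connectedness} adapts the Mayer-Vietoris proof of the connectedness theorems of Hartshorne and Grothendieck \cite{Hartshorne}, \cite[Chapter~19]{BS}. Pushing cycles along a nonsingular closed form comes from Novikov homology. The surgery of Section~\ref{s: constructions} is due to Meigniez \cite{Meigniez95}; we only keep track of its dimension.

We do not characterize all realizable holonomy groups, and our method says nothing about semisimple groups or purely imaginary weights. Some open problems are listed at the end.

\section{Preliminaries}\label{s: prelim}

In Sections~\ref{s: prelim}--\ref{s: connectedness}, the hypotheses of Theorem~\ref{mt: core} are assumed, and we write
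\[
\ell=p+m-1=\dim M-k-1\;.
\]
The group $Q$ is free abelian of finite rank, and dense in $\R^k$. The group $A$ is dense in $V$, because it contains $[\Gamma,\Gamma]$ and $[G,G]=V$. The non-hyperbolic elements of $\R^k$ form a finite union of hyperplanes. So every subgroup that spans $\R^k$ contains a hyperbolic element.

\subsection{The chain complex}\label{ss: chains}

Write the developing map as $(\tau,v):\wt M\to\R^k\times V$. Choose a Riemannian metric on $M$ whose lift makes this map a Riemannian submersion onto $G$, equipped with a left invariant metric. Since $\wt M$ is complete, complete vector fields on $G$ have complete horizontal lifts. We use two kinds of them.
\begin{itemize}
\item For $u\in\R^k$, the flow $(t,v)\mapsto(t+su,v)$ lifts to a flow $\Phi_u^s$ on $\wt M$. It commutes with $\Gamma$, and so it has bounded speed.
\item For $w\in V$, the flow $(t,v)\mapsto(t,v+sw)$ lifts to a flow $\Psi_w^s$ on $\wt M$, which commutes with $A$.
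\end{itemize}

Triangulate $M$, and let $C$ be the simplicial chain complex of $\wt M$ with complex coefficients. Choose a lift $e_i$ of each simplex of $M$. The {\em position\/} of the simplex $\gamma e_i$ is the projection of $\gamma$ to $Q$. Positions are constant on $A$-orbits. Thus $C$ is a bounded complex of free $\C[A]$-modules, with finitely many basis elements at each position. Equip $Q$ with a word metric. The positions of a simplex and of its faces are at bounded distance, and $\tau-q$ is uniformly bounded on the simplices with position $q$.

\begin{lem}\label{l: amplitude}
For every $\C[A]$-module $N$ and $i>\ell$, we have $H_i(N\otimes_{\C[A]}C)=0$.
\end{lem}

\begin{proof}
This is the homology of $\wt M/A$ with local coefficients in $N$. The map $\tau$ induces a fiber bundle $\wt M/A\to\R^k$, whose fiber is a connected manifold of dimension $\ell+1$. If the fiber were compact, then $Q$ would act properly on $\R^k$, contradicting its density. An open connected manifold has no homology in the top degree, with any local coefficients.
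\end{proof}

\subsection{A ring of germs}\label{ss: ring}

For a finite dimensional $\Q$-subspace $W\subset A_\Q$, let $R_W$ be the ring of germs at $0$ of holomorphic functions on $W^*=\Hom_\Q(W,\C)$. It is a regular Noetherian local ring. If $W\subset W'$, then $R_{W'}$ is obtained from $R_W$ by adding variables. So it is faithfully flat over $R_W$, and prime ideals of $R_W$ generate prime ideals of $R_{W'}$ of the same height. Let
\[
R=\bigcup_WR_W\;.
\]
This is a local domain on which $Q$ acts. The elements of $A_\Q$ belong to $R$ as linear functions; let $I_W$ be the ideal generated by $W$. The assignment $a\mapsto e^a$ embeds $\C[A]$ in $R$. The ring $R$ is flat over $\C[A]$, because $R_{\Q L}$ is flat over $\C[L]$ for every finitely generated subgroup $L\subset A$.

Define the {\em height\/} of an ideal $I\subset R$ by $\hgt I=\sup_W\hgt(I\cap R_W)$. If $\fp$ is a prime of finite height, and $W$ attains this supremum, then $\fp$ is generated by $\fp\cap R_W$. In particular, {\em primes of finite height are finitely generated\/}.

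Set $D=R\otimes_{\C[A]}C$, and let $\Sigma$ be the set of primes $\fp\subset R$ such that $D_\fp$ is not acyclic. Since $\wt M$ is connected,
\begin{equation}\label{H0}
H_0(D)=\C\;,
\end{equation}
and so $\Sigma\ne\emptyset$. By flatness, whether $\fp$ belongs to $\Sigma$ only depends on $\fp\cap\C[A]$. An element $\gamma\in\Gamma$ over $q\in Q$ acts on $D$ by $\gamma(f\otimes c)=q(f)\otimes\gamma c$. It maps $D_\fp$ onto $D_{q(\fp)}$ and adds $q$ to all positions. Hence $\Sigma$ is $Q$-invariant.

\subsection{Local cohomology}

(See \cite{BS}.) For a finitely generated ideal $I\subset R$, let $T_ID$ be the tensor product of $D$ with the \v Cech complex
\[
R\to\bigoplus_iR[1/x_i]\to\bigoplus_{i<j}R[1/x_ix_j]\to\cdots
\]
of a finite set of generators of $I$, placed in homological degrees $0,-1,\dots$. Each such ideal comes from some $R_W$, and so the usual theory applies. In the derived category, $T_ID$ only depends on the radical of $I$, it commutes with localization, and there are compatible natural maps $T_ID\to T_JD\to D$ for $J\subset I$. There is a Mayer-Vietoris sequence
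\begin{equation}\label{MV}
H_i(T_{I+J}D)\to H_i(T_ID)\oplus H_i(T_JD)\to H_i(T_{IJ}D)\;,
\end{equation}
exact at the middle term, and there are two spectral sequences
\begin{equation}\label{ss}
H_a\big(H^b_I(R)\otimes_{\C[A]}C\big)\Rightarrow H_{a-b}(T_ID)\;,\quad
H^b_I(H_a(D))\Rightarrow H_{a-b}(T_ID)\;.
\end{equation}

\begin{lem}\label{l: vanishing}
$H_i(T_ID)=0$ for $i>\ell-\hgt I$.
\end{lem}

\begin{proof}
Since $R_W$ is regular and $R$ is flat over it, $H^b_I(R)=0$ for $b<\hgt I$. Apply Lemma~\ref{l: amplitude} to the first spectral sequence in~\eqref{ss}.
\end{proof}

\section{The support of the homology}\label{s: support}

The goal of this section is the following description of $\Sigma$, which is the combination of Lemmas~\ref{l: height}--\ref{l: spans}.

\begin{prop}\label{p: support}
Every element of $\Sigma$ contains a minimal element of $\Sigma$. Every minimal element is of the form $I_W$, where $W$ is a core and $\dim_\Q W\le\ell$.
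\end{prop}

\subsection{Heights}

\begin{lem}\label{l: height}
Every $\fq\in\Sigma$ contains a minimal element of $\Sigma$ of height at most $\ell$.
\end{lem}

\begin{proof}
Let $j\ge0$ be the largest degree with $H_j(D_\fq)\ne0$, and take $z\in H_j(D)$ with nonzero image in this module. Let $\fp\subset\fq$ be a prime minimal over the annihilator of $z$. Then $z\ne0$ in $H_j(D_\fp)$, and $D_\fp$ has no homology above degree $j$.

If $I\subset\fp$ is finitely generated, then a power of $I$ kills $z$ in $H_j(D_\fp)$. By the second spectral sequence in~\eqref{ss},
\[
H_j(T_ID)_\fp=H^0_I(H_j(D_\fp))\ne0\;.
\]
So $\hgt I\le\ell$ by Lemma~\ref{l: vanishing}, and therefore $\hgt\fp\le\ell$. Among the elements of $\Sigma$ contained in $\fp$, one of least height is minimal.
\end{proof}

For the rest of this section, fix a minimal $\fp\in\Sigma$, and let $Q_\fp$ be its stabilizer in $Q$.

\subsection{Stabilizers}

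\begin{lem}\label{l: stabilizer}
$Q_\fp$ spans $\R^k$.
\end{lem}

\begin{proof}\setcounter{claim}{0}
Suppose that a nonzero linear form $\theta$ on $\R^k$ vanishes on $Q_\fp$. Say that a chain lies within $\delta$ of $q\in Q$ if the positions of all basis elements occurring in it do so.

\begin{claim}\label{cl: local}
For every $\delta$, there are $\delta'$ and $T$ such that, if $\theta(q)\ge T$, then every cycle of $D_\fp$ within $\delta$ of $q$ bounds a chain within $\delta'$ of $q$.
\end{claim}

Otherwise, for some $\delta$ and every integer $j\ge1$, there is some $q_j$ for which this fails with $\delta'=T=j$. Let $\fp_j$ be the image of $\fp$ under $-q_j$. Fix a non-principal ultrafilter on the positive integers, and let $\fq$ be the set of elements of $R$ that belong to $\fp_j$ for almost all $j$. This is a prime ideal. Each $\fq\cap R_W$ is finitely generated, and so it lies in almost every $\fp_j$. Hence $\hgt\fq\le\ell$. Then $\fq$ itself is finitely generated, and $\fq\subset\fp_j$ for almost all $j$.

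If $\fq\in\Sigma$, then $\fp_j=\fq$ for almost all $j$ by minimality. The corresponding elements $q_j$ lie in one coset of $Q_\fp$, which is impossible because $\theta(q_j)\ge j$.

So $D_\fq$ is acyclic. Being a bounded complex of free modules, it has a contraction $P$. Consider the finitely many basis elements $e$ within $\delta$ of $0$. There is some $f\notin\fq$ such that all chains $Pe$ and $P\partial e$ have coefficients in $R[1/f]$. For almost all $j$, we have $R[1/f]\subset R_{\fp_j}$. Then the identities $e=\partial Pe+P\partial e$ show that every cycle $z$ of $D_{\fp_j}$ within $\delta$ of $0$ equals $\partial Pz$. The chain $Pz$ lies within a distance of $0$ that is independent of $j$. After translating by $q_j$, this contradicts the choice of $q_j$ for large $j$, and Claim~\ref{cl: local} follows.

Now define, by induction on the degree, chains $P'e\in D_\fp$ at bounded distance from $e$ with $e=\partial P'e+P'\partial e$, for all basis elements $e$ whose position has large enough $\theta$. This is possible by Claim~\ref{cl: local}, since $e-P'\partial e$ is a cycle at bounded distance from $e$. It follows that every cycle of $D_\fp$ whose positions have large enough $\theta$ is a boundary.

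On the other hand, $H_*(D_\fp)$ is the homology of $\wt M/A$ with local coefficients in $R_\fp$. If $\theta(u)>0$, the flow $\Phi^s_u$ moves any compact subset of $\wt M/A$ into the region where $\theta\tau$ is as large as desired. So every homology class is represented by a cycle of the above type. Thus $D_\fp$ is acyclic, a contradiction.
\end{proof}

\subsection{Linearity}

\begin{lem}\label{l: linear}
$\fp=I_W$ for some finite dimensional $\Q$-subspace $W\subset A_\Q$.
\end{lem}

\begin{proof}
Suppose that $\fp$ is generated by its intersection with $R_{W'}$, and also by its intersection with $R_{W''}$. Its germ of zeros in $(W'+W'')^*$ is then invariant under the constant vector fields that annihilate $W'$ or $W''$, and so under those that annihilate $W'\cap W''$. Hence there is a smallest subspace $W_1$ such that $\fp$ is generated by $\fp_1=\fp\cap R_{W_1}$. It is invariant under $Q_\fp$. Let $X\subset W_1^*$ be the irreducible germ defined by $\fp_1$.

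First, let us show that $X$ comes from an algebraic variety. Let $J\subset R_{W_1}$ be the ideal generated by $\fp\cap\C[A\cap W_1]$. Any $f\in\fp\cap\C[A]$ can be written as $\sum_ie^{a_i}f_i$, where the elements $a_i$ are distinct modulo $W_1$ and $f_i\in\C[A\cap W_1]$. The functions $e^{a_i}$ are linearly independent on the fiber over each point of $X$. So every $f_i$ vanishes on $X$, and $f\in JR$. Therefore, if $\fp'\subset\fp_1$ is a prime minimal over $J$, then $\fp'R$ and $\fp$ have the same intersection with $\C[A]$. It follows that $\fp'R\in\Sigma$, and $\fp'=\fp_1$ by the minimality of $\fp$. Choose a finitely generated subgroup $L\subset A\cap W_1$, spanning $W_1$, such that $\fp\cap\C[L]$ generates $J$. This prime of $\C[L]$ defines an irreducible variety $Z\subset\Hom(L,\C^\times)$, and we have shown that $X$ is an irreducible component of the germ of $\exp^{-1}(Z)$ at $0$.

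By Lemma~\ref{l: stabilizer}, there is a hyperbolic $q\in Q_\fp$. Since $\rho(q)^j-1$ is injective for all $j\ge1$, no eigenvalue of $q$ on $W_1$ is a root of unity. Consider the Zariski closure of the group generated by $q$ in $\GL(W_1^*)$. Its maximal torus has no trivial weight, and so it has a cocharacter $\nu$ all of whose weights on $W_1^*$ are nonzero. The ideal $\fp_1$ is invariant under this Zariski closure modulo every power of the maximal ideal. By Krull's intersection theorem, it is invariant under the vector field that generates $\nu$. So this field is tangent to $X$.

Let $x$ be a point in a small representative of $X$. Then $\exp(\nu(z)x)\in Z$ for $z$ near $1$. For $a\in L$, the function $P_a(z)=\langle a,\nu(z)x\rangle$ is a Laurent polynomial without constant term, and it is additive in $a$. Let $L_x=\{\,a\in L\mid P_a=0\,\}$. The exponentials of distinct Laurent polynomials without constant term are linearly independent. Hence every element of the ideal of $Z$ vanishes in $\C[L/L_x]$. This means that the subtorus $\Hom(L/L_x,\C^\times)$ is contained in $Z$. It also contains $\exp x$.

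There are only countably many subtori. By Baire's theorem, one of those contained in $Z$ contains the image of a nonempty open subset of $X$, and so it equals $Z$. Thus $X$ is the germ of a rational linear subspace.
\end{proof}

Here $W=\fp\cap A_\Q$, so $W$ is invariant under $Q_\fp$, and $\dim_\Q W=\hgt\fp$.

\subsection{The subspace $W$ is a core}

\begin{lem}\label{l: spans}
$W$ spans $V$ over $\R$.
\end{lem}

\begin{proof}\setcounter{claim}{0}
Suppose that it does not. Decompose the real dual of $V$ as $\bigoplus_\chi V^*_\chi$, where the eigenvalues of $\rho(t)$ on $V_\chi^*$ have modulus $e^{\chi(t)}$, and the $\chi$ are distinct nonzero linear forms on $\R^k$. By Lemma~\ref{l: stabilizer}, these forms take distinct values at some element of $Q_\fp$. So the annihilator of $W$ is compatible with the decomposition, and it contains some nonzero $\sigma\in V^*_\chi$. Fix $u\in\R^k$ with $\chi(u)=-1$.

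Let $B=A\cap W$ and $S=\C[A/B]$. This ring is a domain; let $F$ be its field of fractions.

\begin{claim}\label{cl: acyclic}
$F\otimes_{\C[A]}C$ is acyclic.
\end{claim}

The complex $S\otimes_{\C[A]}C$ is the chain complex of $\wt M/B$. The function $\sigma\circ v$ descends to $\wt M/B$; denote it by $\sigma$ too. Let $c$ be a cycle in $\wt M/B$, and let $\Lambda$ be the maximum of $|\sigma|$ on its support. Choose $w\in V$ with $\sigma(w)=2\Lambda+1$. There is a singular chain $b$ with $\partial b=c-\Psi^1_wc$.

For large $s$, let $K'_s$ and $K''_s$ be the smallest subcomplexes containing the supports of $\Phi_u^sc$ and $\Phi_u^s\Psi_w^1c$. Let $K_s$ be the smallest subcomplex containing both of them and the support of $\Phi_u^sb$. There are simplicial cycles, $c'$ in $K'_s$ and $c''$ in $K''_s$, which are homologous in $K_s$, and are homologous to $c$ in $\wt M/B$.

Since $\Phi_u^s$ has bounded speed and $Q$ has polynomial growth, the number $n_s$ of $A$-orbits of simplices that meet $K_s$ is bounded by a polynomial in $s$. On a simplex with position $q$, the oscillation of $\sigma$ is at most a constant times $\|\sigma\circ\rho(q)\|$. For the simplices of $K_s$, the vector $q-su$ is bounded in $\R^k$. So these oscillations are at most $\eta=\eta_s$, a positive constant times $e^{-s/2}$.

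Since $\sigma(A)$ is dense in $\R$, the orbit of each simplex of $K_s$ has a representative on which $|\sigma|\le2\eta$. Use these representatives as an $S$-basis of the chains of $A\cdot K_s$. Call $\sigma(a)$ the {\em exponent\/} of $a\in A/B$. Because $\Phi^s_u$ preserves $\sigma$, the following holds:
\begin{itemize}
\item the exponents in the matrix of $\partial$ lie in $[-4\eta,4\eta]$;
\item the exponents in the coordinates of $c'$ are at most $\Lambda+3\eta$; and
\item the exponents in the coordinates of $c''$ are at least $\Lambda+1-3\eta$.
\end{itemize}

Suppose that $c'$ is not in the image of this matrix over $F$. If $h$ is the rank of the matrix, then the augmented matrix $(\partial\mid c')$ has a nonzero minor of order $h+1$, which involves the last column. Regard this minor as a linear function $\lambda$ of the last column. Then $\lambda\circ\partial=0$, and so
\[
\lambda(c'')=\lambda(c')\ne0\;.
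\]
The coefficients of $\lambda$ are, up to sign, minors of $\partial$, so their exponents have absolute value at most $4n_s\eta$. Hence any exponent of $\lambda(c')$ is at most $\Lambda+(4n_s+3)\eta$, and any exponent of $\lambda(c'')$ is at least $\Lambda+1-(4n_s+3)\eta$. This is impossible for large $s$, because $n_s\eta_s\to0$. So $c'$, and therefore $c$, is a boundary over $F$. This proves Claim~\ref{cl: acyclic}.

The ring $S$ embeds in $R/\fp$. So the residue field $\kappa$ of $R_\fp$ contains $F$, and $\kappa\otimes_RD$ is acyclic. A basis of $W$ is a regular sequence that generates $\fp$; let $\mathcal K$ be its Koszul complex. Then $\mathcal K\otimes_RD_\fp$ is quasi-isomorphic to $\kappa\otimes_RD$. But the minimality of $\fp$ implies that each element of $H_*(D_\fp)$ is killed by a power of $\fp$. So the top nonzero module $H_j(D_\fp)$ has a nonzero element killed by $\fp$. It gives a nonzero class of degree $j+\dim_\Q W$ in the homology of $\mathcal K\otimes_RD_\fp$, a contradiction.
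\end{proof}

\section{Connectedness of the support}\label{s: connectedness}

\subsection{Linked cores}

Let $\WW$ be the set of cores $W$ such that $I_W$ is minimal in $\Sigma$. It is nonempty and $Q$-invariant. Say that $W,W'\in\WW$ are {\em linked\/} if
\[
\dim_\Q(W+W')\le\ell\;.
\]
The classes of the equivalence relation generated by this relation are called {\em clusters\/}. They are permuted by $Q$.

\begin{prop}\label{p: cluster}
Some cluster has a finite $Q$-orbit.
\end{prop}

\begin{proof}\setcounter{claim}{0}
For a finite $\cS\subset\WW$, let $I_\cS=\prod_{W\in\cS}I_W$ and $N(\cS)=H_0(T_{I_\cS}D)$. For an arbitrary $\cS\subset\WW$, define $N(\cS)$ as the direct limit over its finite subsets.

\begin{claim}\label{cl: total}
The natural map $N(\WW)\to H_0(D)=\C$ is an isomorphism.
\end{claim}

The annihilator of any $z\in H_*(D)$ contains a finite product of ideals $I_W$ with $W\in\WW$. Indeed, these products are finitely generated. So otherwise Zorn's lemma would give an ideal containing the annihilator, and maximal among those containing no such product. It would be a prime in $\Sigma$ that contains no $I_W$, contradicting Proposition~\ref{p: support}. Hence the direct limit of $H^b_{I_\cS}(H_a(D))$ over the finite sets $\cS$ is $H_a(D)$ for $b=0$, and zero for $b>0$. Claim~\ref{cl: total} follows from~\eqref{ss} and~\eqref{H0}.

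\begin{claim}\label{cl: injective}
If $\cS$ is a union of clusters, then $N(\cS)\oplus N(\WW\setminus\cS)\to N(\WW)$ is injective.
\end{claim}

Take finite sets $\cS_1\subset\cS$ and $\cS_2\subset\WW\setminus\cS$. Any prime containing $I_{\cS_1}+I_{\cS_2}$ contains $I_{W+W'}$ for some $W\in\cS_1$ and $W'\in\cS_2$. These cores are not linked, and so $\hgt(I_{\cS_1}+I_{\cS_2})>\ell$. By Lemma~\ref{l: vanishing} and~\eqref{MV}, the map $N(\cS_1)\oplus N(\cS_2)\to N(\cS_1\cup\cS_2)$ is injective. Claim~\ref{cl: injective} follows by taking direct limits.

By Claim~\ref{cl: total}, there is a finite union of clusters, $\cS$, such that $N(\cS)\to N(\WW)$ is onto. By the action of $\Gamma$, the same holds for $q\cS$, for every $q\in Q$. If $q\cS\cap\cS=\emptyset$, then $N(\cS)$ and $N(\WW\setminus\cS)$ would both map onto $\C$, contradicting Claim~\ref{cl: injective}. So every $q\in Q$ maps some cluster of $\cS$ to a cluster of $\cS$. Thus $Q$ is a finite union of cosets of stabilizers of clusters, and one of these stabilizers has finite index.
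\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{mt: core}]
Proposition~\ref{p: support} gives $r(\Gamma)\le\ell$. If $r(\Gamma)=\ell$, then all elements of $\WW$ have dimension $\ell$, and so no two distinct ones are linked. By Proposition~\ref{p: cluster}, one of them has a finite orbit.
\end{proof}

\begin{lem}\label{l: degree}
Every core $W$ is invariant under some hyperbolic algebraic $q\in Q$. Every nonzero quotient of $W$ by a $q$-invariant $\Q$-subspace has dimension at least $d(\Gamma)$. In particular, $r(\Gamma)\ge d(\Gamma)$.
\end{lem}

\begin{proof}
The stabilizer of $W$ contains a hyperbolic element $q$. Its characteristic polynomial on $W$ is rational, and it annihilates $\rho(q)$ because $W$ spans $V$. So $q$ is algebraic. A power of the product of the minimal polynomials over $\Q$ of the eigenvalues of $\rho(q)$ annihilates $V$. Hence one of these minimal polynomials divides the characteristic polynomial of $q$ on any nonzero quotient of $W$.
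\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt: arithmeticity}]
The hypothesis says that $\ell<r(\Gamma)+d(\Gamma)$. The algebraic elements of $Q$ form a subgroup, which is finitely generated. So their images under $\rho$ generate a finite dimensional commutative $\Q$-algebra $E$ of endomorphisms of $V$. For a core $W$, the $\Q$-space $EW$ has finite dimension, and $E\rho(q)W=\rho(q)EW$ for all $q\in Q$.

Let $W,W'\in\WW$ with $W'\not\subset EW$. The subspace $W'\cap EW$ is invariant under any algebraic element that preserves $W'$. By Lemma~\ref{l: degree},
\[
\dim_\Q(W+W')\ge\dim_\Q W+\dim_\Q\frac{W'}{W'\cap EW}\ge r(\Gamma)+d(\Gamma)>\ell\;.
\]
So linked cores satisfy $EW=EW'$, and $EW$ only depends on the cluster of $W$.

By Proposition~\ref{p: cluster}, a subgroup of finite index in $Q$ preserves some $EW$. This space has finite dimension over $\Q$ and spans $V$, and so all elements of that subgroup are algebraic. Then all elements of $Q$ are algebraic. Since $Q$ is finitely generated, the multipliers lie in a number field.
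\end{proof}

\section{Realization in the least dimension}\label{s: constructions}

The following remark will be used to check minimality. If $Q$ is dense in $\R^k$ and $A$ spans $V$, then $\Gamma$ is dense. Indeed, the closure of $A$ is invariant under the connected group $\rho(\R^k)$, which acts trivially on its group of components. Since $\rho(t)-1$ is invertible for hyperbolic $t$, that closure is connected, and so it equals $V$.

Note also that the product with a circle increases the dimension of the leaves by one, without changing the holonomy group.

\subsection{Blocks and surgery}\label{ss: surgery}

Let $k=1$ and $d\ge2$. Let $U\in\GL_d(\Z)$, and let $\pi:\R^d\to V$ be a linear surjection with $\pi U=\rho(1)\pi$. The mapping torus $N$ of $U$ is the quotient of $\R\times\R^d$ by the maps $(s,x)\mapsto(s+j,U^jx+z)$, for $j\in\Z$ and $z\in\Z^d$. It has a Lie $G$-foliation with developing map $\Delta(s,x)=(s,\pi x)$. Its holonomy group $\Gamma_0$ is generated by $(1,0)$ and $\pi(\Z^d)$.

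For another linear map $\pi':\R^d\to V$ with $\pi'U=\rho(1)\pi'$, let $Y(\pi')$ be the product of $S^1$ and the mapping torus of $U\oplus U$. This {\em block\/} has dimension $2d+2$. It has a Lie $G$-foliation with developing map
\[
(s,x,y)\mapsto(s,\pi x+\pi'y)\;,
\]
independent of the circle coordinate. Its holonomy group is generated by $\Gamma_0$ and $\pi'(\Z^d)$.

A {\em port of type\/} $g\in G$ is an embedded copy of $N$ in a block such that the developing map restricts to $g\Delta$ on one of its lifts, and whose normal bundle is isomorphic to the flat bundle with monodromy $U\oplus1$ along the base circle. At every level of the circle factor, there are the following ports:
\begin{itemize}
\item The submanifold $\{y=0\}$ has the type of the identity.
\item If $(1-U)y_0\in\Z^d$, then $\{y=y_0\}$ has type $(0,\pi'y_0)$.
\item If $\pi'=\rho(t)\pi$, then $\{x=0\}$ has type $(t,0)$. This holds because $(s,\rho(t)\pi y)=(t,0)\,\Delta(s-t,y)$, and $(s,y)\mapsto(s-t,y)$ induces a diffeomorphism of $N$ isotopic to the identity.
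\end{itemize}
Ports at different levels are disjoint.

A port is transverse to the leaves. So the leafwise exponential map gives it a tubular neighborhood whose fibers lie in leaves. On this neighborhood, the Maurer-Cartan form is the pull-back of that of $N$, whatever the type is. Hence, given two disjoint ports, we can remove smaller open tubular neighborhoods and join their boundaries by a cylinder, with the pulled back form. The result is a closed manifold with a Lie $G$-foliation.

Ports have codimension $d+1\ge3$, and so their removal does not change the fundamental groups of the blocks. When a port of type $g$ is joined to a port of identity type, the developing map of the first block continues as $g$ times the developing map of the second one. By van Kampen's theorem, the holonomy group of a closed chain of blocks is therefore generated by the corresponding conjugates of the holonomy groups of the blocks, together with the product of the types along the chain.

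\subsection{Proofs of the exact statements}

\begin{proof}[Proof of Theorem~\ref{mt: GA}]
We have $d\ge2$ because $u$ is a unit. The ratios of $\Gamma$ are dense in $\R_+$, and so some ratio is transcendental. Moreover $r(\Gamma)\ge d(\Gamma)=d$. Theorem~\ref{mt: arithmeticity} gives $p+1>2d$.

Conversely, write $\GA=\R\ltimes\R$ with $\rho(t)=u^t$. After conjugating $\Gamma$, we can assume that $(1,0)\in\Gamma$. Take a nonzero $a\in A$. Identify $\Z^d$ with $\Z[u]$, let $U$ be the multiplication by $u$, and define $\pi$ by $\pi(z)=az$ for $z\in\Z[u]$. Then $\Gamma_0\subset\Gamma$.

Let $g=(t,w)$ run over a finite set of generators of $\Gamma$. Since $g(1,0)g^{-1}=(1,(1-u)w)$, we have $(1-u)w\in A$. Consider the blocks
\[
Y'_g=Y\big((1-u)wa^{-1}\pi\big)\;,\qquad Y''_g=Y(u^t\pi)\;.
\]
The first one has a port of type $(0,w)$, given by $y_0=(1-U)^{-1}1$. The second one has a port of type $(t,0)$. Join a port of identity type of $Y(0)$ to one of $Y'_g$. Join the port of type $(0,w)$ of $Y'_g$ to a port of identity type of $Y''_g$. Finally, join the port of type $(t,0)$ of $Y''_g$ to another port of identity type of $Y(0)$. Do this for all generators $g$, with the same block $Y(0)$ and with disjoint ports.

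The product of the types along the chain of $g$ is $(0,w)(t,0)=g$. The blocks of this chain contribute $\Gamma_0$, the element $(1,(1-u)w)$, and the groups of translations $(1-u)w\Z[u]$ and $u^ta\Z[u]$. All of them lie in $\Gamma$. So the holonomy group is exactly $\Gamma$. The manifold has dimension $2d+2$, and the leaves have dimension $2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt: algebras}]
The rational relations among $\log u_1,\dots,\log u_d$ form a proper $S_d$-invariant subspace of $\Q^d$ containing $(1,\dots,1)$. So they are the multiples of this vector. Since $d\ge4$, the numbers $\log u_1,\log u_2,\log u_3$ are linearly independent over $\Q$. Also, $K$ has no subfields other than $\Q$ and $K$, and so all positive powers of $u$ have degree $d$.

The six exponentials theorem \cite[Chapter~II]{Lang} states that, if $x_1,x_2,x_3$ and $y_1,y_2$ are two $\Q$-linearly independent families of complex numbers, then some $e^{x_iy_j}$ is transcendental. Apply it with $x_i=\log u_i$, $y_1=1$ and $y_2=t$. It shows that the algebraic elements for $\rho(t)=\operatorname{diag}(u_1^t,\dots,u_m^t)$ are exactly the rational numbers $t$. For rational $t\ne0$, each $u_i^t$ has degree at least $d$.

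Suppose that $\fg_{u,m}$ is the structural Lie algebra of a $p$-dimensional Riemannian foliation of a closed manifold. By Molino's theory \cite{Molino}, a leaf closure in the transverse orthonormal frame bundle has a minimal Lie foliation of dimension $p$ with this Lie algebra. Its holonomy group $\Gamma$ has a transcendental multiplier, because $Q$ is finitely generated and dense, and so it is not contained in $\Q$. Moreover $r(\Gamma)\ge d(\Gamma)\ge d$. Theorem~\ref{mt: arithmeticity} gives $p+m\ge2d+1$.

Conversely, let $U$ be the multiplication by $u$ on $\Z[u]$, and let $\pi$ be given by the first $m$ real embeddings of $K$. Take an irrational $t$. In the block $Y(\rho(t)\pi)$, join a port of type $(t,0)$ to a port of identity type. Then $Q=\Z+\Z t$ and $A$ spans $V$, and so the resulting Lie foliation is minimal. Its leaves have dimension $2d+2-(m+1)=2d+1-m$.
\end{proof}

\section{Examples and open problems}\label{s: ex}

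\begin{ex}[See \cite{Ghys}]\label{ex: homogeneous}
Let $K\subset\R$ be a totally real field of degree $d\ge3$ with no subfields other than $\Q$ and $K$, and let $\mathcal O$ be its ring of integers. Take two multiplicatively independent totally positive units. They define a cocompact lattice $\Z^2\ltimes\mathcal O$ in a Lie group $\R^2\ltimes\R^d$. This Lie group maps onto $\GA$, and the lattice maps onto a dense subgroup $\Gamma$. We get a minimal $\GA$-foliation with leaves of dimension $d$. All ratios other than $1$ have degree $d$, so equality holds in Theorem~\ref{mt: core}. By~\eqref{GA}, no foliation with smaller leaves has this holonomy group. Neither can $\Gamma$ be enlarged by one transcendental dilation and then realized with leaves of dimension less than $2d$.
\end{ex}

\begin{quest}
If equality holds in Theorem~\ref{mt: core}, is the holonomy group polycyclic?
\end{quest}

\begin{prob}
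When $\Gamma\subset\GA$ has a rational ratio other than $1$, the bounds~\eqref{GA} give almost no information. Find the least dimension of a realization in this case, when one exists.
\end{prob}

\begin{quest}
Lemma~\ref{l: spans} uses the exponential contraction of a weight space. What replaces Theorems~\ref{mt: core} and~\ref{mt: arithmeticity} for purely imaginary weights, or for nilpotent groups?
\end{quest}

\begin{quest}
Do Theorems~\ref{mt: core} and~\ref{mt: arithmeticity} extend to the equicontinuous foliated spaces of \cite{AM}, when the structural local group has a Lie quotient of hyperbolic type?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AM} J.A. \'Alvarez L\'opez and M.F. Moreira Galicia, \emph{Topological Molino's theory}, Pacific J. Math. \textbf{280} (2016), 257--314.

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

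\bibitem{Bergman} G.M. Bergman, \emph{The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. \textbf{157} (1971), 459--469.

\bibitem{BG} E. Breuillard and T. Gelander, \emph{A topological Tits alternative}, Ann. of Math. (2) \textbf{166} (2007), 427--474.

\bibitem{BS} M.P. Brodmann and R.Y. Sharp, \emph{Local cohomology}, second ed., Cambridge University Press, Cambridge, 2013.

\bibitem{Brookes} C.J.B. Brookes, \emph{Ideals in group rings of soluble groups of finite rank}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 27--49.

\bibitem{CC} P. Caron and Y. Carri\`ere, \emph{Flots transversalement de Lie $\R^n$, flots transversalement de Lie minimaux}, C. R. Acad. Sci. Paris \textbf{291} (1980), 477--478.

\bibitem{Carriere} Y. Carri\`ere, \emph{Feuilletages riemanniens \`a croissance polynomiale}, Comment. Math. Helv. \textbf{63} (1988), 1--20.

\bibitem{Fedida} E. Fedida, \emph{Sur les feuilletages de Lie}, C. R. Acad. Sci. Paris \textbf{272} (1971), 999--1001.

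\bibitem{Ghys} \'E. Ghys, \emph{Riemannian foliations: examples and problems}, Appendix~E of \cite{Molino}, 297--314.

\bibitem{Haefliger} A. Haefliger, \emph{Groupo\"{\i}des d'holonomie et classifiants}, Ast\'erisque \textbf{116} (1984), 70--97.

\bibitem{Hartshorne} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem{Lang} S. Lang, \emph{Introduction to transcendental numbers}, Addison-Wesley, Reading, MA, 1966.

\bibitem{MT} S. Matsumoto and N. Tsuchiya, \emph{The Lie affine foliations on $4$-manifolds}, Invent. Math. \textbf{109} (1992), 1--16.

\bibitem{Meigniez95} G. Meigniez, \emph{Feuilletages de Lie r\'esolubles}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{4} (1995), 801--817.

\bibitem{Meigniez97} G. Meigniez, \emph{Holonomy groups of solvable Lie foliations}, Integrable systems and foliations (Montpellier, 1995), Progr. Math., vol. 145, Birkh\"auser, Boston, 1997, 107--146.

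\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, Progr. Math., vol. 73, Birkh\"auser, Boston, 1988.

\bibitem{Ndiaye} A. Ndiaye, \emph{Solvable Lie foliations on compact five-manifolds: classification, cohomological obstruction, and non-homogeneous examples}, arXiv:2604.04965 (2026).

\end{thebibliography}

\end{document}
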